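# A direct proof that the two relative eta invariants agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Shi defined a relative eta invariant of two cobordant strongly Callias-type operators through an Atiyah–Patodi–Singer index. They conjectured that it equals the value at zero of the relative eta function. Shi proved this under curvature hypotheses, exactly when the two operators act on the same manifold and modulo $2\mathbb Z$ otherwise. We give one short proof for both cases, by computing the index from a single parametrix. It yields exact equality and needs no curvature hypothesis, so it proves the conjecture in full.

## 1. Introduction

### The two invariants

We use the setting of [BS1, BS2, S1]. Let $X$ be a complete Riemannian manifold with boundary $Y_0\sqcup Y_1$. Let
$$\mathcal D=\begin{pmatrix}0&D^*\\ D&0\end{pmatrix}$$
be a graded strongly Callias-type operator on a bundle $E^+\oplus E^-$. Thus $\mathcal D$ is a Dirac operator plus a self-adjoint potential, and $\mathcal D^2$ differs from the square of the Dirac operator by a bundle map tending to $+\infty$ at infinity.

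We assume that $(X,\mathcal D)$ is an *almost compact cobordism* between operators $A_0$ on $Y_0$ and $A_1$ on $Y_1$. This means the following.

- There is a compact set $K$ with $X\setminus K=[0,\varepsilon]\times U$ and $Y_j=K_j\sqcup U$, where $K_j=K\cap Y_j$.
- All structures are products on $X\setminus K$ and on collars $[0,\ell)\times Y_0$ and $(\varepsilon-\ell,\varepsilon]\times Y_1$. If $u$ is the first coordinate and we identify $E^-$ with $E^+$ by Clifford multiplication $c(du)$, then $D=\partial_u+A_j$ there.

Let $D_{\rm APS}$ be $D$ with boundary values in the spectral subspaces $\{\lambda<0\}$ of $A_0$ and $\{\lambda>0\}$ of $A_1$. Put $h_j=\dim\ker A_j$, and let $\alpha_{\rm AS}$ be the Atiyah–Singer integrand. The *index-theoretic relative eta invariant* is
$$\eta(A_1,A_0)=2\operatorname{ind}D_{\rm APS}+h_0+h_1-2\int_X\alpha_{\rm AS}.$$

Extend each operator $f(A_j)$ by zero to $\mathcal H=L^2(K_0)\oplus L^2(K_1)\oplus L^2(U)$. (We omit bundles from the notation.) The *relative eta function* is
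$$\eta(s;A_1,A_0)=\frac1{\Gamma(\frac{s+1}2)}\int_0^\infty t^{(s-1)/2}\operatorname{Tr}\big(A_1e^{-tA_1^2}-A_0e^{-tA_0^2}\big)\,dt. \tag{1}$$

**Theorem 1.** *Let $A_0,A_1$ be any cobordant self-adjoint strongly Callias-type operators. Then the operator in (1) is trace class, the integral converges for large $\operatorname{Re}s$, and it continues meromorphically to $\mathbb C$. It is regular at $s=0$, and*
$$\eta(0;A_1,A_0)=\eta(A_1,A_0).$$

### Previous results

The equality was conjectured in [BS1]. It was verified there under the strong hypotheses of Fox and Haskell [FH], which make the two individual eta invariants exist. The best general result I know is Shi's [S1, Theorem 1.2]:

1. Equality holds if $A_0,A_1$ act on the same manifold and bundle, the sectional curvature is bounded, and $A_j^2-\nabla^*\nabla$ is bounded below.
2. On different manifolds, equality holds modulo $2\mathbb Z$, assuming bounded geometry and estimates for the powers of $A_j$.

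Shi later proved an exact index formula for spin Dirac operators on cobordisms between metrics of uniformly positive scalar curvature, again with bounded sectional curvature [S2, Theorem 1.2].

The proof in [S1] constructs (1) using Bunke's heat kernel estimates [Bu], the spectral shift function, and the regularity theorem for eta functions on closed manifolds. Part 1 then compares two variation formulas and two spectral flow formulas. Part 2 compares two gluing formulas, using the compact APS theorem and a non-compact version of the Brüning–Lesch deformation of boundary conditions.

### What is new

Theorem 1 contains both parts of Shi's theorem. It removes the geometric hypotheses and the ambiguity modulo $2\mathbb Z$. Its proof uses none of the tools just listed and no result of [S1].

We patch a parametrix of finite propagation to the inverses of $\partial_u+A_0$ and $\partial_u+A_1$. Both inverses are used along the common end $U$. The error made in passing from one to the other is then a difference $f(A_1)-f(A_0)$, whose trace is the eta term.

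Patching with the inverse on a cylinder goes back to [APS1] and Melrose [Me]. Hochs, Wang and Wang [HWW] use it for a short proof of the APS theorem with compact or cocompact boundary. The use of finite propagation follows [CGT], and the exponential weight in §4 follows [Me]. Curvature-free trace class results related to Lemma 2 appear in [Ca] and [LMP, §3].

The proof of Theorem 1 occupies §§2–5. In §6 we also recover the regularity theorem [S1, Theorem 1.1], for pairs that need not be cobordant.

## 2. Preliminaries

Write $\mathcal S$ for the Schwartz space and $\mathcal L^1$ for the trace class. Our Fourier convention is $f(\lambda)=\int\hat f(\sigma)e^{i\sigma\lambda}d\sigma$.

We use four standard facts. In the first three, $B$ is a formally self-adjoint Dirac-type operator, with any smooth zero-order term, on a complete manifold without boundary.

**(F1)** $B$ is essentially self-adjoint on $C_c^\infty$. The operator $e^{i\sigma B}$ preserves $C_c^\infty$ and enlarges supports by at most $|\sigma|$ [Ch].

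**(F2)** Let $V$ be a compactly supported smooth bundle map. By interior elliptic estimates, $V(B+i)^{-m}$ is bounded from $L^2$ to the $H^m$ sections supported in $\operatorname{supp}V$. The inclusion of that space in $L^2$ is trace class when $m$ exceeds the dimension. In particular, $f\mapsto Vf(B)$ and, by taking adjoints, $f\mapsto f(B)V$ are continuous maps $\mathcal S\to\mathcal L^1$.

**(F3)** On the diagonal, the kernel of $e^{-tB^2}$ has a locally uniform asymptotic expansion in powers $t^{k-\dim/2}$, $k\ge0$, with locally determined coefficients [BGV, Ch. 2]. For $\mathcal D$, the constant term of the pointwise supertrace is $\alpha_{\rm AS}$.

This is the description of $\alpha_{\rm AS}$ used in [S1, §5.1]. It agrees with the characteristic form in [BS2] by the local index theorem [BGV, Ch. 4]. Indeed, a Callias potential adds to $\mathcal D^2$ only terms of Clifford degree at most one, and these vanish under Getzler's rescaling.

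**(F4)** The $A_j$ have discrete spectrum and $D_{\rm APS}$ is Fredholm. Its adjoint is $D^*$ with boundary values in $\{\lambda\ge0\}$ at $Y_0$ and $\{\lambda\le0\}$ at $Y_1$ [BS2, §2]. These are the facts needed to define $\operatorname{ind}D_{\rm APS}$.

**Lemma 2.** *Let $A_0,A_1$ be formally self-adjoint Dirac-type operators on complete manifolds, and suppose they agree outside compact sets $K_0,K_1$. Then $f\mapsto f(A_1)-f(A_0)$ is a continuous map $\mathcal S\to\mathcal L^1(\mathcal H)$.*

*Proof.* Let $\kappa$ be a compactly supported smooth function that equals $1$ near $K_0$ and $K_1$, regarded as a function on either manifold. Put $\theta=1-\kappa$ and $\Delta f=f(A_1)\theta-\theta f(A_0)$. Since
$$f(A_1)-f(A_0)=\Delta f+f(A_1)\kappa-\kappa f(A_0),$$
it suffices by (F2) to treat $\Delta f$.

The operator $V=A_1\theta-\theta A_0$ is a compactly supported bundle map. Fix $m$ larger than the dimension and write $f=gp$ with $p(\lambda)=(\lambda+i)^{-2m}$. Then
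$$\Delta f=g(A_1)\,\Delta p+(\Delta g)\,p(A_0).$$
The resolvent identity and Duhamel's formula give
$$\Delta p=-\sum_{k=1}^{2m}(A_1+i)^{-k}\,V\,(A_0+i)^{-(2m+1-k)},$$
$$(\Delta g)\,p(A_0)=i\int\hat g(\sigma)\int_0^\sigma e^{i(\sigma-\sigma')A_1}\,Vp(A_0)\,e^{i\sigma'A_0}\,d\sigma'\,d\sigma .$$
Each term of the sum contains a resolvent power of order at least $m$, so it is trace class by (F2). So is $Vp(A_0)$. Hence
$$\|\Delta f\|_1\le C\Big(\sup|g|+\int|\sigma\hat g(\sigma)|\,d\sigma\Big),$$
and the right side is a continuous seminorm of $f$. ∎

Thus
$$\tau(f)=\operatorname{Tr}\big(f(A_1)-f(A_0)\big)$$
is a tempered distribution. If the spectra are discrete, then $\tau(f)=\operatorname{Tr}f(A_1)-\operatorname{Tr}f(A_0)$ on the dense subspace $C_c^\infty\subset\mathcal S$. So $\tau$, and with it (1), depends only on the two spectra, and not on how the ends are identified.

**Lemma 3.** *Let $k:\mathbb R^2\to\mathcal L^1(\mathcal H)$ be a Schwartz function. The operator on $L^2(\mathbb R;\mathcal H)$ with kernel $k$ is trace class, with trace $\int\operatorname{Tr}k(u,u)\,du$.*

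*Proof.* Expand $k(u,v)=\sum k_{pq}\,e_p(u)e_q(v)$ in Hermite functions. Integration by parts against the harmonic oscillator shows that $\|k_{pq}\|_1$ decreases rapidly. The operator is therefore a sum that converges absolutely in trace norm. Both its trace and the integral equal $\sum_p\operatorname{Tr}k_{pp}$. ∎

**Lemma 4 (Calderón's formula).** *Let $D$ be a closed, densely defined operator between Hilbert spaces. Let $P$ be bounded with range in $\operatorname{dom}D$. Suppose that $PD=1-T_+$ on $\operatorname{dom}D$ and $DP=1-T_-$, with $T_\pm$ trace class. Then $\operatorname{ind}D=\operatorname{Tr}T_+-\operatorname{Tr}T_-$.*

*Proof.* For bounded $D$ this is [Hö, Prop. 19.1.14]. In general, let $\Pi_+,\Pi_-$ be the spectral projections of $D^*D,DD^*$ for $[0,\Lambda]$. The bounded operator $D:\operatorname{ran}\Pi_+\to\operatorname{ran}\Pi_-$ has the same kernel and cokernel as $D$. It has the parametrix $\Pi_+P\Pi_-$, with remainders $\Pi_\pm T_\pm\Pi_\pm$. Apply the bounded case and let $\Lambda\to\infty$. ∎

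## 3. An exact index formula

Attach half-cylinders to $X$ to form the complete manifold
$$M=\big((-\infty,0]\times Y_0\big)\cup X\cup\big([\varepsilon,\infty)\times Y_1\big),$$
and extend $\mathcal D$ as a product. After enlarging $K$, we may assume that $u$ extends from $M\setminus K$ and the collars to a smooth function on $M$.

The set $M\setminus K$ is the union of the open sets
$$M_0=(\mathbb R\times U)\cup\big((-\infty,0)\times Y_0\big),\qquad M_1=(\mathbb R\times U)\cup\big((\varepsilon,\infty)\times Y_1\big).$$
Each $M_j$ is also an open subset of the cylinder $Z_j=\mathbb R\times Y_j$. On $M_j$, the operator $D$ agrees with $D_j=\partial_u+A_j$. Let $\mathcal D_j$ be the corresponding graded operator on $Z_j$. This section uses only this product structure, and not the Callias condition.

### Cutoffs

Choose $\tilde\kappa$ and $\kappa$ as in the proof of Lemma 2, with $\kappa=1$ on the $1$-neighbourhood of $\operatorname{supp}\tilde\kappa$. Let $b$ be a smooth function with $b=0$ on $(-\infty,0]$ and $b=1$ on $[1,\infty)$. Define functions of $u$ by
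$$\beta=b(u-\varepsilon-3),\qquad a=b(u+4)-\beta,\qquad b_0=b(u+2),\qquad b_1=1-b(u-\varepsilon-1).$$
Note that $a$ has compact support. Define functions $\chi_j,\psi_j$ on $Z_j$ by
$$\chi_0=1-\beta-a\kappa,\qquad \chi_1=\beta,\qquad \psi_j=1-b_j\tilde\kappa .$$
For $u\ge-3$ we have $\chi_0=a(1-\kappa)$. The following properties are then immediate.

- **(C1)** $\psi_j$ is supported in $M_j$ and equals $1$ on the $1$-neighbourhood of $\operatorname{supp}\chi_j$.
- **(C2)** The coordinate $u$ is bounded above on one of the two sets $\operatorname{supp}\chi_j$ and $\operatorname{supp}(1-\psi_j)$, and bounded below on the other.

Extend $\chi_j,\psi_j$ by zero from $M_j$ to $M$, and put $\chi=1-\chi_0-\chi_1$. This function equals $1$ on $K$ and $a\kappa$ elsewhere, so it has compact support.

### The formula

For even $\phi\in\mathcal S$, put $F_\phi(0)=0$ and
$$F_\phi(\lambda)=\frac1\pi\int_{\mathbb R}\frac{\lambda}{\lambda^2+\xi^2}\,\phi\big(\sqrt{\lambda^2+\xi^2}\big)\,d\xi\qquad(\lambda\ne0).$$
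Substituting $\xi=\lambda\xi'$ shows that $F_\phi(0+)=\phi(0)$.

Fix a smooth function $\zeta$ that vanishes near $0$ and equals $1$ outside a small interval containing no nonzero point of either spectrum. Then $F_\phi(A_j)=(\zeta F_\phi)(A_j)$. The function
$$\rho(\xi,\lambda)=\zeta(\lambda)\,\frac{\phi(|\lambda+i\xi|)}{\lambda+i\xi}$$
lies in $\mathcal S(\mathbb R^2)$ and depends continuously on $\phi$. The same is therefore true of
$$r(w,\lambda)=\frac1{2\pi}\int e^{iw\xi}\rho(\xi,\lambda)\,d\xi,\qquad\text{and}\qquad r(0,\cdot)=\tfrac12\zeta F_\phi . \tag{2}$$
By Lemma 2, $\tau(F_\phi)$ is thus defined and depends continuously on $\phi$.

Call $\phi\in\mathcal S$ *admissible* if it is even, $\phi(0)=1$, and $\operatorname{supp}\hat\phi\subset(-1,1)$.

**Proposition 5.** *If $A_0,A_1$ are invertible and $\phi$ is admissible, then the $L^2$-index of $D$ on $M$ is*
$$\operatorname{ind}_M D=\operatorname{Str}\big(\chi\,\phi(\mathcal D)\big)+\tfrac12\,\tau(F_\phi).$$

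*Proof.* **Step 1: the parametrix.** The odd function
$$q(\lambda)=\frac{1-\phi(\lambda)}\lambda=-i\int\hat\phi(\sigma)\int_0^\sigma e^{i\sigma'\lambda}\,d\sigma'\,d\sigma$$
is a superposition of waves $e^{i\sigma'\lambda}$ with $|\sigma'|<1$. Let $Q$ and $Q_j$ be the parts of $q(\mathcal D)$ and $q(\mathcal D_j)$ that map $E^-$ to $E^+$. Let $S_\pm$ be the restrictions of $\phi(\mathcal D)$ to $E^\pm$. Then
$$QD=1-S_+,\qquad DQ=1-S_-.$$

By (F1) and (C1), a wave starting in $\operatorname{supp}\chi_j$ stays in the interior of $\{\psi_j=1\}$ for times less than $1$. It is therefore the same wave on $M$ as on $Z_j$. Taking adjoints, we obtain
$$[D,\chi_j]\,Q=[D,\chi_j]\,Q_j\psi_j,\qquad \chi_jQ_j[D,\psi_j]=0. \tag{3}$$

The Fourier transform in $u$ and the spectral theorem for $A_j$ turn $D_j$ into multiplication by $z=\lambda+i\xi$. So $D_j$ has a bounded inverse. They turn $Q_j$ into multiplication by $(1-\phi(|z|))/z$. Hence
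$$R_j:=D_j^{-1}-Q_j$$
is multiplication by $\rho$. In other words, $R_j$ has the operator-valued kernel $r(u-v,A_j)$.

Define the bounded operator
$$P=\chi Q+\chi_0D_0^{-1}\psi_0+\chi_1D_1^{-1}\psi_1 .$$
Using $\chi_j\psi_j=\chi_j$, $[D,\chi]=-\sum_j[D,\chi_j]$ and (3), we find
$$PD=1-\chi S_+-L,\qquad L=\sum_j\chi_jR_j[D,\psi_j],$$
$$DP=1-\chi S_-+W,\qquad W=\sum_j[D,\chi_j]R_j\psi_j .$$
These identities hold on $C_c^\infty$, and by (F1) they extend by closure to the form required in Lemma 4. The operators $\chi S_\pm$ are trace class by (F2). It remains to show that $L$ and $W$ are trace class, with $\operatorname{Tr}L=0$ and $\operatorname{Tr}W=\frac12\tau(F_\phi)$.

Because of the cutoffs on both sides, $L$ and $W$ are operators on $L^2(M\setminus K)$, extended by zero. This space is also a closed subspace of $L^2(\mathbb R;\mathcal H)$, so we may compute there.

**Step 2: terms with separated supports.** Let $V$ be $\chi_j$ or $[D,\chi_j]$, and let $V'$ be $1-\psi_j$ or $[D,\psi_j]$. We claim that $VR_jV'$ is trace class with trace zero.

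Its kernel is $V(u)\,r(u-v,A_j)\,V'(v)$, where $V'(v)$ is
$$b_j(v)\tilde\kappa\qquad\text{or}\qquad-b_j'(v)\tilde\kappa-b_j(v)[A_j,\tilde\kappa].$$
By (F2), $r(w,A_j)\tilde\kappa$ and $r(w,A_j)[A_j,\tilde\kappa]$ are $\mathcal L^1$-valued Schwartz functions of $w$. The remaining factors are bounded, as are all their derivatives in $u$ and $v$. By (C2), $|u|+|v|\le|u-v|+C$ on the support of the kernel. So the kernel is Schwartz in $(u,v)$, and Lemma 3 applies. Its trace at each point $(u,u)$ vanishes by cyclicity, since $V'(u)V(u)=0$. This proves the claim.

Consequently $L$ is trace class with trace zero, and we may drop the factors $\psi_j$ from $W$.

**Step 3: the main term.** What remains of $W$ is
$$\sum_j[D,\chi_j]R_j=\beta'\,(R_1-R_0)-a'\kappa R_0-a\,[A_0,\kappa]R_0 .$$
The functions $\beta',a',a$ have compact support. So all three terms have $\mathcal L^1$-valued Schwartz kernels, the first by Lemma 2 and the others by (F2). Put $f=r(0,\cdot)$. By Lemma 3,
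$$\operatorname{Tr}W=\Big(\int\beta'\Big)\tau(f)-\Big(\int a'\Big)\operatorname{Tr}\big(\kappa f(A_0)\big)-\Big(\int a\Big)\operatorname{Tr}\big([A_0,\kappa]f(A_0)\big).$$
Here $\int\beta'=1$ and $\int a'=0$. The last trace also vanishes. Indeed, if $\Pi$ is the spectral projection of $A_0$ for $[-\Lambda,\Lambda]$, then
$$\Pi[A_0,\kappa]f(A_0)\Pi=[A_0\Pi,\ \Pi\kappa f(A_0)\Pi]$$
has trace zero, and we let $\Lambda\to\infty$. Hence $\operatorname{Tr}W=\tau(f)=\frac12\tau(F_\phi)$ by (2). ∎

## 4. The APS index

We return to the setting of Theorem 1, where the $A_j$ may have kernels.

**Proposition 6.** *For every admissible $\phi$,*
$$\tau(F_\phi)=2\operatorname{ind}D_{\rm APS}+h_0+h_1-2\operatorname{Str}\big(\chi\,\phi(\mathcal D)\big). \tag{4}$$

*Proof.* Let $\delta>0$ be smaller than the modulus of every nonzero eigenvalue of $A_0$ and $A_1$. On $M$, put
$$D_\delta=e^{-\delta u}De^{\delta u}=D+\delta\,c(du).$$
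This operator has the product structure of §3, with the invertible operators $A_j+\delta$ in place of $A_j$. We first show, as in [APS1, Prop. 3.11], that
$$\operatorname{ind}_MD_\delta=\operatorname{ind}D_{\rm APS}+h_1. \tag{5}$$

Let $D'$ be obtained from $D_{\rm APS}$ by also allowing boundary values in $\ker A_1$ at $Y_1$. This enlarges the domain by $h_1$ dimensions, so $\operatorname{ind}D'=\operatorname{ind}D_{\rm APS}+h_1$. The boundary conditions of $D'$ are $\lambda<0$ at $Y_0$ and $\lambda\ge0$ at $Y_1$. By (F4) and Green's formula, those of its adjoint are $\lambda\ge0$ at $Y_0$ and $\lambda<0$ at $Y_1$.

On each collar, an $L^2$ solution of $Df=0$ has an eigenfunction expansion $\sum e^{-\lambda u}f_\lambda$. Continue this series along the half-cylinder. Then $e^{-\delta u}f$ is square integrable exactly when only modes with $\lambda+\delta<0$ occur at $Y_0$, and only modes with $\lambda+\delta>0$ occur at $Y_1$. These are the boundary conditions of $D'$. (For such modes, square integrability on the collar already puts the boundary value in $H^{1/2}$.) Thus $\ker D'\cong\ker D_\delta$.

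The same argument, applied to $e^{\delta u}g$ with $D^*g=0$ and $g=\sum e^{\lambda u}g_\lambda$, identifies the cokernels. This proves (5).

Proposition 5 for $D_\delta$, with the kernels of the $A_j$ split off, now reads
$$\operatorname{ind}D_{\rm APS}+h_1=\operatorname{Str}\big(\chi\phi(\mathcal D_\delta)\big)+\tfrac12\tau\big(\zeta\,F_\phi(\cdot+\delta)\big)+\tfrac12(h_1-h_0)F_\phi(\delta).$$
Let $\delta\downarrow0$. Then $F_\phi(\delta)\to1$, and $\zeta F_\phi(\cdot+\delta)\to\zeta F_\phi$ in $\mathcal S$.

Since $\|\mathcal D_\delta-\mathcal D\|=O(\delta)$, Duhamel's formula gives $\chi\phi(\mathcal D_\delta)\to\chi\phi(\mathcal D)$ in operator norm. These operators are bounded from $L^2$ to every $H^m$ uniformly in $\delta$, by interior elliptic estimates. By interpolation they converge as maps into every $H^m$, and hence in trace norm by (F2). The limiting identity is (4). ∎

## 5. Proof of Theorem 1

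Let $\gamma_t(\lambda)=e^{-t\lambda^2}$, so that $\hat\gamma_t(\sigma)=(4\pi t)^{-1/2}e^{-\sigma^2/4t}$. Put
$$\Theta(t)=\tau(\lambda\gamma_t),\qquad N(t)=\tau(F_{\gamma_t}).$$
The trace in (1) is $\Theta(t)$, and it exists by Lemma 2. Since $\Theta(t)=\tau(\zeta\lambda\gamma_t)$ and $\tau$ is tempered, $\Theta$ grows at most like a power of $1/t$ as $t\to0$ and decays exponentially as $t\to\infty$. So (1) converges for large $\operatorname{Re}s$.

Differentiating the definition of $F_{\gamma_t}$ leaves a Gaussian integral:
$$\partial_tF_{\gamma_t}(\lambda)=-(\pi t)^{-1/2}\lambda e^{-t\lambda^2}.$$
After multiplication by $\zeta$ this holds in $\mathcal S$, and $\zeta F_{\gamma_t}\to0$ in $\mathcal S$ as $t\to\infty$. Hence
$$N(t)=\int_t^\infty(\pi t')^{-1/2}\,\Theta(t')\,dt'.$$
Integration by parts gives, for large $\operatorname{Re}s$,
$$\eta(s;A_1,A_0)=\frac{\sqrt\pi}{\Gamma(\frac{s+1}2)}\cdot\frac s2\int_0^\infty t^{s/2-1}N(t)\,dt. \tag{6}$$

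Choose an even $\omega\in C_c^\infty(-1,1)$ with $\omega\ge0$ and $\omega=1$ near $0$. Define an admissible function $\phi_t$ by
$$\hat\phi_t=\omega\hat\gamma_t\Big/\!\int\omega\hat\gamma_t .$$
As $t\to0$, every Schwartz seminorm of $(1-\omega)\hat\gamma_t$ is $O(t^\infty)$. Hence $\phi_t-\gamma_t=O(t^\infty)$ in $\mathcal S$. Both traces in (4) are continuous linear functionals of $\phi$, so (4) applied to $\phi_t$ gives
$$N(t)=2\operatorname{ind}D_{\rm APS}+h_0+h_1-2\operatorname{Str}\big(\chi e^{-t\mathcal D^2}\big)+O(t^\infty).$$

Outside $K$ we have $D^*D=DD^*=-\partial_u^2+A_j^2$, so the local supertrace coefficients vanish there. On $K$ we have $\chi=1$. By (F3), therefore,
$$N(t)\sim\sum_{k\ge-\dim X}c_k\,t^{k/2}\quad(t\to0),\qquad c_0=\eta(A_1,A_0).$$

Insert this expansion in $\frac s2\int_0^\infty t^{s/2-1}N(t)\,dt$. The term $c_kt^{k/2}$, integrated over $(0,1)$, contributes $c_k\,s/(s+k)$. A remainder $O(t^{p/2})$ on $(0,1)$, together with the integral over $(1,\infty)$, contributes $s$ times a function holomorphic in $\operatorname{Re}s>-p$.

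So (6) continues meromorphically to $\mathbb C$ and is regular at $0$. Since $\Gamma(\frac12)=\sqrt\pi$, its value there is $c_0=\eta(A_1,A_0)$. ∎

**Remarks.**

1. We did not use the theorem of [BS1, BS2] that $\eta(A_1,A_0)$ is independent of the cobordism. It follows from Theorem 1. By the observation after Lemma 2, $\eta(A_1,A_0)$ in fact depends only on the spectra of $A_0$ and $A_1$, counted with multiplicity.
2. For invertible $A_j$, neither Proposition 5 nor the argument of this section needs discrete spectrum or the Callias condition. They give
$$\operatorname{ind}_MD=\int_X\alpha_{\rm AS}+\tfrac12\eta(0;A_1,A_0)$$
for any Dirac-type operator with the product structure of §3, where $\alpha_{\rm AS}$ is the constant heat coefficient. This is a formula of the type in [S2], without curvature bounds.

## 6. Regularity without a cobordism

Theorem 1.1 of [S1] asserts regularity at $s=0$ for pairs that coincide and are invertible at infinity, and hence are Fredholm [An]. It too holds without curvature hypotheses. As in [S1], we reduce it to the theorem that the eta function of a self-adjoint Dirac-type operator on a closed manifold is meromorphic and regular at $0$ [APS3, Gi]. This section is not needed for Theorem 1.

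**Proposition 7.** *Let $A_0,A_1$ be as in Lemma 2, on manifolds of dimension $n$, and suppose they are Fredholm. Then (1) converges for $\operatorname{Re}s>n$, continues meromorphically to $\mathbb C$, and is regular at $0$.*

*Proof.* The nonzero spectra are bounded away from $0$, so $\Theta$ decays exponentially as before.

Take a cutoff $\kappa$ equal to $1$ on the $1$-neighbourhoods of the $K_j$. Choose a compact smooth domain in $Y_0$ whose interior contains the $2$-neighbourhood of $\operatorname{supp}\kappa$. Deform the structures to products near its boundary and double it [BW, Ch. 9]. This gives an operator $A_0'$ on a closed manifold. Replacing the original copy of $K_0$ by $K_1$ gives an operator $A_1'$.

If $\operatorname{supp}\hat f\subset(-1,1)$, then $(f(A_1)-f(A_0))(1-\kappa)=0$ by (F1), and likewise for the $A_j'$. Also $f(A_j)\kappa=f(A_j')\kappa$. Therefore
$$\tau(f)=\operatorname{Tr}f(A_1)\kappa-\operatorname{Tr}f(A_0)\kappa=\operatorname{Tr}f(A_1')-\operatorname{Tr}f(A_0').$$
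Taking $f=\lambda\phi_t$ shows that $\Theta(t)$ differs by $O(t^\infty)$ from its analogue for the closed pair. So (1) converges for $\operatorname{Re}s>n$ and differs from $\eta(s;A_1')-\eta(s;A_0')$ by an entire function. ∎
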